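\documentclass[reprint,nofootinbib,amsmath,amssymb,aps]{revtex4-1}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\ImW}{\mathrm{Im}\,W}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}

\title{Inconsistency of Every Local Formula\\ for Gravitational Particle Production}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A proposed local formula for gravitational particle production is known to give the wrong answer in de Sitter space. We prove that no other local formula can replace it. Consider a scalar with any mass $m\ge0$ and any curvature coupling $\xi$. Any compact piece of inflating de Sitter space, however many e-folds it contains, can be placed in a spacetime that is exactly Minkowski outside a compact set and produces fewer than $\epsilon$ particles in total. The same holds for compact pieces of black holes and stars. Sliding some curved regions of this spacetime through flat surroundings changes no local invariant, yet it raises the imaginary part of the effective action continuously from below $\epsilon$ to above $1/\epsilon$. The result is non-perturbative and involves no ambiguity in the vacuum.
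\end{abstract}

\maketitle

{\em Introduction and Review}.---
Wondrak, van Suijlekom and Falcke have proposed that curvature creates massless scalars whether or not there is a horizon \cite{WSF}. Their in-out effective action $W$ has
\begin{align}
\ImW&=\frac1{384\pi}\int d^4x\sqrt{-g}\,E^4,\label{wsf}\\
E^4&=\frac{R_{\mu\nu\alpha\beta}R^{\mu\nu\alpha\beta}-R_{\mu\nu}R^{\mu\nu}}{30}+3\Big(\xi-\frac16\Big)^2R^2,\nonumber
\end{align}
and they have used this to assign finite lifetimes to stars \cite{FWS}.

Hertzberg and Loeb tested the proposal in de Sitter space \cite{HL}. They found a rate about $52$ times the Gibbons-Hawking estimate at $\xi=0$, a negative rate at $\xi=1/6$, and no suppression at large $\xi$. Related problems were found in Ref.~\cite{FNP}. At second order in curvature the correct expression is known. It is non-local, since only timelike Fourier components of the curvature contribute \cite{second}.

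These criticisms leave open a repair of Eq.~(\ref{wsf}) by higher order terms or a non-polynomial resummation, as its authors suggest for the electromagnetic analogue \cite{reply}. Local formulas do hold in special settings, including weak homogeneous anisotropy \cite{ZS} and, exactly, tensor modes in flat FLRW spacetimes with static ends \cite{AS}. Also, eternal de Sitter space is a delicate testing ground, because its $\ImW$ requires a careful treatment of boundary states and regulators \cite{ZZ}.

Here we exclude every local formula at once, in spacetimes whose vacuum is unambiguous. We do so by showing that the particle production of an arbitrarily strong gravitational field can be undone to any accuracy.

{\em Main Result}.---
The field is real and obeys $(-\Box+m^2+\xi R)\phi=0$. Call a smooth metric on $\mathbb R^4$ {\em localized} if it is Minkowski outside a compact set and both $\partial_t$ and $\nabla t$ are timelike. It is then globally hyperbolic and has a unitary $S$-matrix \cite{Wald}. With $a_{\rm out}=\alpha a_{\rm in}+\beta a_{\rm in}^\dagger$, the expected number of particles is $N=\|\beta\|_{\HS}^2$, the squared Hilbert-Schmidt norm. The vacuum amplitude has modulus $e^{-\ImW}$, where $4\,\ImW=\mathrm{Tr}\ln(1+\beta^\dagger\beta)$. Hence
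\beq
\ln(1+N)\le4\,\ImW\le N.\label{NW}
\eeq

{\bf Theorem.} {\em Fix $m\ge0$, $\xi\in\mathbb R$ and $0<\epsilon<1$. Let $\mathcal C$ be a compact subset of a four-dimensional globally hyperbolic spacetime, split orthogonally as $\mathbb R\times\Sigma$ \cite{BS}. Assume that the projection of $\mathcal C$ to $\Sigma$ has a neighborhood that embeds in $\mathbb R^3$. Then there is a smooth family of localized metrics $g_\tau$, $0\le\tau\le\tau_0$, with these properties.

(i) Each contains an isometric copy of a neighborhood of $\mathcal C$.

(ii) They differ only by rigid time translations of compact curved regions through flat surroundings.

(iii) $\ImW[g_\tau]$ is continuous in $\tau$, and}
\beq
N[g_0]<\epsilon,\qquad \ImW[g_{\tau_0}]>1/\epsilon .
\eeq

The proof builds a gravitational trap slowly, lets $\mathcal C$ occur inside it, reabsorbs the particles with further metric pulses, and removes the trap slowly. Mistiming the pulses spoils the reabsorption without changing the local geometry.

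{\em Static Traps}.---
Let $u(r)>0$, where $r=|{\bf y}|$. For $\xi<1/6$ (case I) and $\xi\ge1/6$ (case II) we use, respectively,
\beq
ds^2=u^2(-dt^2+d{\bf y}^2),\qquad ds^2=-dt^2+u^4d{\bf y}^2.\label{ansatz}
\eeq
In both cases $\psi=u\phi$ obeys
\beq
w^2\partial_t^2\psi-\Delta\psi+V\psi=0,
\eeq
where $\Delta$ is the flat Laplacian and
\begin{align*}
\text{I:}&\quad w=1,&V&=m^2u^2+c\,\Delta u/u,&c&=1-6\xi>0,\\
\text{II:}&\quad w=u^2,&V&=m^2u^4+c\,\Delta u/u,&c&=1-8\xi<0.
\end{align*}
The one-particle Hamiltonian $\omega$ is defined by $\omega^2=w^{-2}(-\Delta+V)$ on $L^2(w^2d^3y)$.

Call the metric {\em stable} if $w^2d{\bf y}^2$ is complete and $V\ge-1/(8r^2)$. Hardy's inequality then gives
\beq
\|\omega\psi\|^2\ge\frac12\int|\nabla\psi|^2\,d^3y\ge\int\frac{|\psi|^2}{8r^2}\,d^3y.\label{hardy}
\eeq
So there is a ground state $\Omega$ \cite{Kay}, and it is the only zero mode of the Fock Hamiltonian $\hat H$. For a spatial cutoff $\chi$ and an integer $M\ge0$, Eq.~(\ref{hardy}) and elliptic regularity show that
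\beq
\chi\,\omega^{-1}(1+\omega^2)^{-M}:\ L^2\to H^{2M+1}\ \text{ is bounded}.\label{reg}
\eeq
The bound depends only on the coefficients near the support of $\chi$. For $M\ge1$ this operator is Hilbert-Schmidt into $L^2$.

Put $\sigma=ru'/u$, so that $r^2\Delta u/u=\sigma(\sigma+1)+r\sigma'$. The bound on $V$ follows from
\beq
c\,r\sigma'\ge-\tfrac18,\quad
\sigma\ge0\ \text{(I)},\quad -1\le\sigma\le0\ \text{(II)}.\label{cond}
\eeq
The {\em perfect trap} has $u=1$ for $r\le1$ and a smooth $\sigma$ obeying Eq.~(\ref{cond}), with
\beq
\sigma=r^2\ \ \text{(I)},\qquad \sigma=-\frac12-\frac1{2\ln r}\ \ \text{(II)}
\eeq
at large $r$. To obtain it, multiply these functions by an increasing cutoff placed at large enough radius. In case II, $w\propto1/(r\ln r)$, so space is complete. The ratio $V/w^2$ grows at least as $r^2$ in case I and as $\ln^2r$ in case II. Therefore $\omega$ has discrete spectrum tending to infinity. By Eq.~(\ref{hardy}), applied to $V$ without its mass term, $\omega>m$.

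The $n$th {\em finite trap} agrees with the perfect trap for $r\le n$. Further out, $\sigma$ returns to zero slowly enough in $\ln r$ to maintain Eq.~(\ref{cond}). It is flat outside a ball, and a constant rescaling of coordinates makes $u=1$ there. The profiles $u^s$, $0\le s\le1$, also obey Eq.~(\ref{cond}). They form a stable path from Minkowski space to the finite trap.

We call the flat region $r<1/2$ the {\em core}.

{\em Production in One Stage}.---
A {\em stage} is a metric that equals one stable static metric for $t\le0$ and another at late times. All three metrics must agree outside a fixed spatial ball, and $\partial_t$ and $\nabla t$ must be timelike. A {\em pulse} is a stage that differs from a single trap only in a compact part of the core.

Choose $u(t,{\bf y})>0$ to interpolate between the two profiles. The field equation is $P\psi=0$, with
\[
P=u^{-1}\sqrt{-g}\,(-\Box+m^2+\xi R)\,u^{-1}.
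\]
Let $Q=P-P_{\rm out}$. Write $\omega$ and $\omega'$ for the final and initial one-particle Hamiltonians.

{\bf Lemma 1.} {\em For every stage and every integer $p\ge0$, $\|(1+\omega^2)^p\beta\|_{\HS}$ is finite. Suppose that in a compact smooth family of stages the coefficients of $Q$, with all their derivatives, are $O(\delta)$. Then this norm is $O(\delta)$ uniformly.}

{\em Proof}. Let $\Omega$ be the in-vacuum. We use the Hadamard property of ground states and its propagation \cite{micro}, in the following form. For every test function $\chi$, every $M$ and all $\nu\ge-1$,
\beq
\big\|\psi\big(\chi e^{i(\nu t+{\bf p}\cdot{\bf y})}\big)\Omega\big\|\le C_M(1+|\nu|+|{\bf p}|)^{-M}.\label{had}
\eeq
In the initial region this follows from Eq.~(\ref{hardy}), the wave equation and the positivity of $\omega'$. Propagation of singularities extends it through the stage. The sign of $\nu$ cannot change along a null geodesic, because $\partial_t$ is timelike. These estimates involve only finitely many derivatives of $\chi$ and of the coefficients, so they are uniform in compact families.

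Define $\Gamma(t)=e^{i\omega t}(2\omega)^{-1/2}(\omega\psi+i\partial_t\psi)\Omega$. At late times $\Gamma=a_{\rm out}\Omega$, whose kernel is $\beta$. For $t<0$ it oscillates as $e^{i(\omega+\omega')t}$ and has zero time average. Integrating $\dot\Gamma$ with the field equation gives
\beq
\beta=-i\lim_{\eta\downarrow0}\int dt\,e^{\eta t}e^{i\omega t}(2\omega)^{-1/2}w^{-2}Q\psi\,\Omega.\label{beta}
\eeq
This holds between vectors with compact spectral support in $(0,\infty)$, which are dense. Split the integral using a smooth $\theta(t)$ that equals $1$ for $t<-1$ and $0$ for $t>0$.

The source $J=(1-\theta)w^{-2}Q\psi\Omega$ has compact support. By Eq.~(\ref{had}), its Fourier transform and the $\nu$ derivatives of that transform are $O(\delta)$ and rapidly decreasing for $\nu\ge-1$. Only $\nu\ge0$ enters Eq.~(\ref{beta}), so we may cut the transform off smoothly between $\nu=-1$ and $\nu=0$. Then $J$ becomes smooth, rapidly decreasing in $t$, compactly supported in space and $O(\delta)$. By Eq.~(\ref{reg}),
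\[
\|(1+\omega^2)^p\omega^{-1/2}J(t)\|\le C\|J(t)\|_{H^{2p}},
\]
and the time integral of the right side is $O(\delta)$.

On the support of $\theta$ we have $Q=q_2\partial_t^2+q_0$, where $q_0$ and $q_2$ are static, compactly supported and $O(\delta)$. This part of Eq.~(\ref{beta}) is the kernel of
\[
-i(2\omega)^{-1/2}w^{-2}(q_0-q_2\omega'^2)(2\omega')^{-1/2}
\]
multiplied by $\hat\theta(\omega+\omega')$, where $|\hat\theta(\nu)|\le C_M\nu^{-1}(1+\nu^2)^{-M}$. Since $\omega+\omega'\ge2\sqrt{\omega\omega'}$, its weighted norm is at most
\[
C\delta\,\|\omega^{-1}\chi\|\;\|\chi\,\omega'^{-1}(1+\omega'^2)^{-1}\|_{\HS}.
\]
This is $O(\delta)$ by Eq.~(\ref{reg}). $\square$

Because $\beta$ is Hilbert-Schmidt, each stage acts unitarily between Fock spaces \cite{Shale} and obeys Eq.~(\ref{NW}). We choose the free phases of these unitaries as convenient.

{\em Building and Removing a Trap}.---
A massless field has no gap, so slow switching needs justification. We average over waiting times, as in Ref.~\cite{BKS}. Let $\Omega_0$ be the Minkowski vacuum and $\Omega_n$ the ground state of the $n$th finite trap.

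{\bf Lemma 2.} {\em For each $n$ and $\eta>0$ there are stages $U_\uparrow$, from Minkowski space to the $n$th trap, and $U_\downarrow$, in the other direction, such that}
\[
\|U_\uparrow\Omega_0-\Omega_n\|<\eta,\qquad\|U_\downarrow^\dagger\Omega_0-\Omega_n\|<\eta.
\]

{\em Proof}. Traverse the path $u^s$ in $k$ equal steps, each made smoothly in unit time within the form (\ref{ansatz}). By Lemma 1 and Eq.~(\ref{NW}), the vacuum amplitude of each step has modulus at least $e^{-C/k^2}$, with $C$ independent of $k$.

Insert a waiting time between successive steps. By the mean ergodic theorem, the average of $e^{-i\hat Ht}$ over $0\le t\le T$ converges strongly to the ground state projector. So the total vacuum amplitude, averaged over all the waiting times, converges to the product of the $k$ separate amplitudes. This product has modulus at least $e^{-C/k}$. Hence some choice of waiting times gives modulus at least $e^{-2C/k}$. Now take $k$ large. The reverse path is treated in the same way. $\square$

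{\em Removing Resonances}.---
The modes of the perfect trap form multiplets $A$, with angular momentum $\ell_A$ and frequency $\omega_A$. In the flat central region they are nonzero multiples of $j_{\ell_A}(k_Ar)Y_{\ell_A\mu}$, where $k_A^2=\omega_A^2-m^2>0$.

{\bf Lemma 3.} {\em An arbitrarily small change of $u$ in the shell $1/2<r<1$ makes the $\omega_A$ rationally independent.}

{\em Proof}. Replace $u$ by $ue^{sb(r)}$, with $b$ smooth and supported in $[0.6,0.9]$. The radial eigenvalues are simple, so each $\omega_A(s)$ is analytic on a common interval around $s=0$ \cite{Kato}. First order perturbation theory gives
\beq
\omega_A'(0)=C_A\int d^3y\;b\,(c\Delta+\lambda_A)\,j_{\ell_A}(k_Ar)^2 .
\eeq
Here $C_A>0$, and $\lambda_A=2m^2$ in case I or $-4k_A^2$ in case II.

Suppose that a finite integer combination $\sum n_A\omega_A'(0)$ vanishes for all $b$. The corresponding combination of Bessel functions vanishes on a shell, and hence everywhere by analyticity. The plane wave expansion gives
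\[
r\,j_\ell(kr)^2=\frac1{2k^2}\int_0^{2k}dp\,P_\ell\Big(1-\frac{p^2}{2k^2}\Big)\sin pr .
\]
Therefore, for almost all $p>0$,
\[
\sum_{A:\,2k_A>p}\frac{n_AC_A}{k_A^2}\,(\lambda_A-cp^2)\,P_{\ell_A}\Big(1-\frac{p^2}{2k_A^2}\Big)=0.
\]
Take $p$ just below the largest $2k_A$ that has $n_A\ne0$. The remaining terms share the same $k_A$ and $\lambda_A$ and have distinct $\ell_A$. Since $c\ne0$ and the Legendre polynomials are independent, this is a contradiction.

Each nonzero integer combination thus defines a nonzero continuous linear functional of $b$. There are countably many, so by Baire's theorem one $b$ avoids all their kernels. For this $b$, every $\sum n_A\omega_A(s)$ is a non-constant analytic function. Choose a small $s$ outside the countable set of their zeros. $\square$

From now on we make this change in all the traps. It is small and lies where $\sigma$ was zero, so the traps and the paths of Lemma 2 remain stable. The core remains flat, and $k_A>0$ still holds.

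{\em Reabsorbing the Particles}.---
Let $v_j\propto e^{-i\omega_jt}$ be the normalized modes of the perfect trap. In the core, the stress tensor polarized on two modes is
\[
T_{\mu\nu}[v,v']=\partial_{(\mu}v\,\partial_{\nu)}v'
+\big[(\xi-\tfrac14)\eta_{\mu\nu}\Box-\xi\partial_\mu\partial_\nu\big](vv').
\]
We first show that gravity couples to every pair of particles.

{\bf Lemma 4.} {\em Let $j$ and $k$ run over multiplets $A$ and $B$, and let $M_{jk}$ be a matrix, symmetric if $A=B$. If $\sum M_{jk}T_{\mu\nu}[v_j,v_k]=0$ in the core, then $M=0$.}

{\em Proof}. Continue the modes from the core to all of flat space as Bessel functions. The hypothesis then holds everywhere, by analyticity. Put $\Phi=\sum M_{jk}v_jv_k$ and $\nu=\omega_A+\omega_B$. The $00$ component and the trace give
\begin{align*}
(1-4\xi)\Delta\Phi+(\omega_A-\omega_B)^2\Phi&=0,\\
(6\xi-1)(\Delta+\nu^2)\Phi-2m^2\Phi&=0.
\end{align*}
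At least one of these contains $\Delta$, so the spatial Fourier transform of $\Phi$ is supported on a set of measure zero. But this transform is a sum of convolutions of smooth densities on two spheres, and so it is an integrable function. Hence $\Phi=0$.

The $0i$ component now reads $(\omega_A-\omega_B)\sum M_{jk}v_j\nabla v_k=0$. Thus $\sum M_{jk}v_j\nabla v_k=0$ if $A\ne B$. If $A=B$, the same follows from $\nabla\Phi=0$ and the symmetry of $M$. Restrict to a small sphere and take the divergence and the curl. For the angular factors $Y_j$ this gives
\begin{gather}
\sum M_{jk}Y_jY_k=0,\qquad\sum M_{jk}\nabla Y_j\cdot\nabla Y_k=0,\nonumber\\
\sum M_{jk}\nabla Y_j\times\nabla Y_k=0.\label{sphere}
\end{gather}

The solutions $M$ of Eq.~(\ref{sphere}) form a rotation invariant space. If it is nonzero, it contains a nonzero eigenvector $\sum_\mu d_\mu Y_{\ell_A\mu}\otimes Y_{\ell_B,-\mu}$ of the total ${\bf L}^2$. Evaluate Eq.~(\ref{sphere}) at the north pole. Only $\mu=0$ has a nonzero value there, so $d_0=0$. This finishes the proof if $\ell_A\ell_B=0$.

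Otherwise, only $\mu=\pm1$ have nonzero gradients at the pole, and these are proportional to $(1,\pm i)$. The dot and cross products then give $d_1=d_{-1}=0$. The matrix of ${\bf L}^2$ is tridiagonal in $\mu$ with nonzero off-diagonal entries. An eigenvector with two consecutive zero components must therefore vanish. $\square$

The next lemma is the central step. We minimize the energy over all that can be reached with pulses, and show that the minimizer is the vacuum. Gaussian states below have zero mean.

{\bf Lemma 5.} {\em Let $\Psi_0$ be a Gaussian unit vector of finite energy in the perfect trap, and let $\eta>0$. Some finite sequence of pulses and waiting times, with evolution $S$, gives $\|S\Psi_0-\Omega\|<\eta$.}

{\em Proof}. Let $\mathcal R$ be the norm closure of the set of vectors reachable from $\Psi_0$, with arbitrary phases. It is invariant under waiting and under pulses. Its elements are Gaussian, because their characteristic functions are limits of Gaussians and are continuous at the origin.

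Only finitely many Fock states lie below any given energy. Hence the sets of unit vectors with $\langle\hat H\rangle\le E$ are compact, and $\langle\hat H\rangle$ attains its minimum on $\mathcal R$ at some $\Psi$. It suffices to show that $\Psi\propto\Omega$.

Consider a weak pulse $\eta_{\mu\nu}+\delta\,h_{\mu\nu}$. A classical solution $\sum_j(z_jv_j+\text{c.c.})$ leaves it with energy
\begin{gather*}
z^\dagger(\omega+X_\delta)z+\mathrm{Re}\,z^TZ_\delta z,\\
\omega+X_\delta=\alpha^\dagger\omega\alpha+\beta^T\omega\bar\beta,\qquad
Z_\delta=\beta^\dagger\omega\alpha+(\beta^\dagger\omega\alpha)^T .
\end{gather*}
The classical energy changes at a rate bounded by $C|\delta|$ times the integral of $\dot\psi^2+|\nabla\psi|^2+\psi^2$ over the core. By Eq.~(\ref{hardy}) and Gronwall's inequality, the total change is at most $C|\delta|z^\dagger\omega z$. Averaging over $z$ and $iz$ gives $|z^\dagger X_\delta z|\le C|\delta|z^\dagger\omega z$. Lemma 1 gives $\|Z_\delta\|_{\HS}\le C|\delta|$.

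The entries of $X_\delta/\delta$ and $Z_\delta/\delta$ have limits $X'$ and $Z'$ as $\delta\to0$. They are read off from the first order work done on the field,
\beq
-\frac\delta2\int d^4x\;T^{\mu\nu}\,\partial_th_{\mu\nu}.\label{work}
\eeq

Now let $\Psi$ evolve freely for a time $\tau\ge0$, and then apply the pulse. Its energy changes by
\begin{align}
&\sum_{jk}(X_\delta)_{jk}\langle a_j^\dagger a_k\rangle e^{i(\omega_j-\omega_k)\tau}+\|\omega^{1/2}\beta\|_{\HS}^2\nonumber\\
&\quad+\mathrm{Re}\sum_{jk}(Z_\delta)_{jk}\langle a_ja_k\rangle e^{-i(\omega_j+\omega_k)\tau},\label{change}
\end{align}
with expectation values taken in $\Psi$. The matrix $\sqrt{\omega_j\omega_k}\langle a_j^\dagger a_k\rangle$ is trace class, since the energy is finite. The matrix $\langle a_ja_k\rangle$ is Hilbert-Schmidt, since its squared norm is at most $\langle\hat N\rangle\langle\hat N+1\rangle$, where $\hat N$ is the number operator. With the bounds above, truncations of the sums to finitely many modes converge, after division by $\delta$, uniformly in $\delta$ and $\tau$. So we may differentiate term by term at $\delta=0$. The term $\|\omega^{1/2}\beta\|^2_{\HS}$ is $O(\delta^2)$ by Lemma 1.

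By minimality, Eq.~(\ref{change}) is non-negative for both signs of $\delta$. Its derivative therefore vanishes for all $\tau\ge0$. Multiply the derivative by $e^{i(\omega_A+\omega_B)\tau}$ and average over $\tau$. By Lemma 3, no other sum or difference of two frequencies equals $\omega_A+\omega_B$. Hence
\[
\sum_{j\in A,\,k\in B}Z'_{jk}\langle a_ja_k\rangle=0 .
\]
Since $h_{\mu\nu}$ is arbitrary, Eq.~(\ref{work}) gives $\sum\langle a_ja_k\rangle T_{\mu\nu}[v_j,v_k]=0$ in the core. By Lemma 4, $\langle a_ja_k\rangle=0$ for all $j$ and $k$.

A Gaussian state with this property is invariant under $e^{i\theta\hat N}$, so $\Psi$ is an eigenvector of $\hat N$. Each mode also has a geometric occupation distribution, which is unbounded unless the mode is empty. Thus $\Psi\propto\Omega$. $\square$

Lemma 4 and Eq.~(\ref{work}) also show that $Z'\ne0$ for some $h_{\mu\nu}$. So some pulse has $\beta\neq0$.

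{\em Passing to a Finite Trap}.---
The perfect trap is not asymptotically flat, but finite traps reproduce its particle production.

{\bf Lemma 6.} {\em Let $N_n$ and $N_\infty$ be the particle numbers created by a fixed pulse in the $n$th finite trap and in the perfect trap. Then $N_n\to N_\infty$.}

{\em Proof}. The ground state two-point function $G_n$ is the kernel of $e^{-i\omega\Delta t}/(2\omega)$. We claim that, on any compact set, $D_n=G_n-G_\infty$ is smooth for large $n$ and tends to zero with all its derivatives.

The terms $\sin(\omega\Delta t)/\omega$ agree for large $n$, by finite propagation speed. For the cosine terms, take an even Schwartz function $\kappa$ with $\int_0^\infty\kappa=1$ and Fourier transform supported in $[-1,1]$. For $\Lambda\ge1$ write
\[
\frac1\omega=\int_0^\Lambda\kappa(s\omega)\,ds+\frac1\omega\int_{\Lambda\omega}^\infty\kappa(s)\,ds .
\]
The first term, times $\cos(\omega\Delta t)$, is a superposition of wave propagators over times up to $\Lambda+|\Delta t|$. Its kernel on the compact set is therefore the same in both traps once $n$ is large. The second term is bounded by $C_M\Lambda^{-1}\omega^{-2}(1+\omega^2)^{-M}$ for every $M$. By Eq.~(\ref{reg}), applied in each variable, it contributes a smooth kernel whose derivatives are all $O(1/\Lambda)$, uniformly in large $n$. Taking $n\to\infty$ and then $\Lambda\to\infty$ proves the claim.

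For a pulse, $Q\psi=\mathcal T\psi_{\rm in}$, where $\mathcal T=Q-QP_{\rm ret}^{-1}Q$. Both $\mathcal T$ and its transpose map smooth functions continuously to test functions. For large $n$, causality makes $\mathcal T$ independent of $n$. Equation (\ref{beta}) gives
\[
N_n=\big\langle G_n,(\mathcal T\otimes\mathcal T)G_n\big\rangle,
\]
where the bracket is integration over both points. To define it, smooth the first factor in time with a compactly supported mollifier and remove the mollifier at the end. This converges to $\|\beta\|^2_{\HS}$ by dominated convergence. Hence
\begin{align*}
N_n-N_\infty={}&\langle D_n,(\mathcal T\otimes\mathcal T)G_\infty\rangle+\langle G_\infty,(\mathcal T\otimes\mathcal T)D_n\rangle\\
&+\langle D_n,(\mathcal T\otimes\mathcal T)D_n\rangle .
\end{align*}
Each term tends to zero by the claim. $\square$

{\em Proof of the Theorem}.---
Near $\mathcal C$ the given metric has the form $-L^2dt^2+\gamma_t$. Choose spatial coordinates that place $\mathcal C$ inside the core. With a cutoff $0\le\chi\le1$ equal to one near $\mathcal C$, the metric
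\[
-(\chi L^2+1-\chi)\,dt^2+\chi\gamma_t+(1-\chi)\,d{\bf y}^2
\]
is a pulse containing a neighborhood of $\mathcal C$. If this pulse creates no particles in the perfect trap, append one that does.

The resulting state $\Psi_0$ is Gaussian, and it has finite energy by Lemma 1. It has nonzero overlap with $\Omega$ without being proportional to it, so it is not an eigenvector of $\hat H$. Thus for some $\tau_0>0$,
\[
d=|\langle\Psi_0,e^{-i\hat H\tau_0}\Psi_0\rangle|<1.
\]

For small $\eta$, take the pulse sequence $S$ of Lemma 5 and delay it by $\tau\in[0,\tau_0]$. The vacuum amplitude $\langle\Omega,Se^{-i\hat H\tau}\Psi_0\rangle$ is within $\eta$ of $\langle\Psi_0,e^{-i\hat H\tau}\Psi_0\rangle$. By Eq.~(\ref{NW}), $N=O(\eta)$ at $\tau=0$. At $\tau=\tau_0$, $N$ exceeds a positive constant that depends only on $d$.

The whole sequence is itself a pulse. By Lemma 6, both statements about $N$ hold in a large enough finite trap. Use Eq.~(\ref{NW}) to convert them back into statements about amplitudes.

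Now build and remove that trap using Lemma 2, keeping it static long enough to hold the pulses for every $\tau$. This changes the amplitudes by at most $2\eta$. We obtain a family of localized metrics with properties (i) and (ii), and with
\[
\ImW=O(\eta)\ \text{ at }\tau=0,\qquad \ImW>w_0\ \text{ at }\tau=\tau_0 .
\]
The constant $w_0>0$ does not depend on $\eta$.

Finally, choose an integer $k>1/(\epsilon w_0)$, and then choose $\eta$ so that $k\eta$ is small. Place $k$ copies of this spacetime one after another, with flat intervals between them. In Minkowski space $\hat H$ has absolutely continuous spectrum apart from the vacuum, so $e^{-i\hat Ht}$ tends weakly to the vacuum projector. Lengthening the intervals one at a time therefore brings $\ImW$ arbitrarily close to the sum over the copies, at both $\tau=0$ and $\tau=\tau_0$. Equation (\ref{NW}) then gives the two inequalities in (iii). The amplitude is continuous in $\tau$ and never vanishes, so $\ImW$ is continuous. $\square$

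{\em Application to de Sitter Space}.---
Let $\mathcal C$ be any compact region in the flat slicing of de Sitter space, with Hubble rate $H$ and four-volume $\mathcal V$. The rate found in Ref.~\cite{HL} from Eq.~(\ref{wsf}) attributes to it
\beq
\frac{29-360\xi+1080\xi^2}{480\pi}\,H^4\mathcal V
\eeq
particles. At $\xi=0$ this is as large as we like, while the whole spacetime $g_0$ produces fewer than $\epsilon$.

One might hope to cancel the excess with negative contributions from the rest of $g_0$. Property (ii) rules this out, for Eq.~(\ref{wsf}) and for any replacement. Let $f$ be any scalar built pointwise from the curvature and its derivatives. It may be non-polynomial and may depend on $m$ and $\xi$. Assume only that it vanishes in flat space and that $F[g]=\int d^4x\sqrt{-g}\,f$ exists for localized metrics.

{\bf Corollary.} {\em (a) There is no constant $C>0$ such that
\beq
F/C-C\le\ImW\le CF+C
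\eeq
for all localized metrics containing $\mathcal C$. The same holds with $N$ in place of $\ImW$.

(b) If $f$ is continuous and non-negative, and $F\le CN$ for all localized metrics, then $f$ vanishes identically.}

{\em Proof}. By (ii), $F[g_\tau]$ does not depend on $\tau$. The left inequality at $\tau=0$ and the right one at $\tau=\tau_0$ give $1/\epsilon\le C^2(\epsilon+C)+C$. This fails for small $\epsilon$. Equation (\ref{NW}) gives the statement for $N$. For (b), suppose that $f>0$ at a point of some spacetime, and apply the theorem to a small compact neighborhood $\mathcal C'$ of that point. Then $0<\int_{\mathcal C'}d^4x\sqrt{-g}\,f\le C\epsilon$ for every $\epsilon$, which is impossible. $\square$

The theorem applies equally to compact regions of the Schwarzschild spacetime and of static stars, which are the cases considered in Refs.~\cite{WSF,FWS}.

{\em Conclusions}.---
The disagreement found in Ref.~\cite{HL} cannot be removed by improving Eq.~(\ref{wsf}). For every $m\ge0$ and every $\xi$ we have shown that (i) a finite de Sitter stage forces no net particle production, (ii) spacetimes made of identical curved pieces can have vacuum persistence probabilities arbitrarily close to one and to zero, and (iii) no local formula approximates $\ImW$ or $N$ in general, even up to a constant factor and an additive constant.

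These statements concern the in-out quantities that the proposal claims to compute. They do not affect the Gibbons-Hawking temperature seen by a detector, or local formulas restricted to special classes of metrics. Our metrics are prescribed backgrounds on which no energy condition is imposed. We have not estimated how long the reabsorption takes, and we do not claim that $N$ can be made exactly zero.

{\em Note on related work}.---
Vachaspati asked whether physical backgrounds exist that create no net particles \cite{Vach}. Exact completions that reabsorb created particles are known for oscillators and for cavities with moving mirrors in $1+1$ dimensions \cite{STA}. Our theorem gives completions to any accuracy for gravitational backgrounds in infinite $3+1$ dimensional space. The lower bounds of Ref.~\cite{AS} assume homogeneity, which our completions do not have.

The minimization in Lemma 5 adapts the passivity argument of Ref.~\cite{PW} and the Lyapunov method of quantum control \cite{Ners}. Removing resonances by analytic perturbation is also a known technique in that field \cite{MS}. Lemma 1 is a quantitative version of the finiteness results of Ref.~\cite{Wald}.

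\end{document}
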